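# Reshetikhin–Turaev invariants of Seifert 3-manifolds by cutting bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hansen's formula for the RT-invariants of oriented Seifert manifolds, for any modular category and for orientable and non-orientable base alike. The punctured base is placed in $S^3$ as a disk with bands, with a surgery circle around each band. Each circle cuts its band, and only an unknot is left to evaluate. One elementary lemma gives all the signatures. The same lemma yields the rational surgery formula in arbitrary closed oriented 3-manifolds, with no use of the TQFT.

**AMS Classification** 57M27; 18D10, 57M25

**Keywords** Quantum invariants, Seifert manifolds, modular categories, surgery, Frobenius–Schur indicator

## 1 Introduction

A modular category gives an invariant $\tau$ of closed oriented 3-manifolds, defined as a sum over the colorings of a surgery link [RT], [Tu]. For a Seifert manifold this sum reduces to a sum over a single color. Such formulas are the starting point for comparing $\tau$ with the asymptotics predicted by Witten [Wi].

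For $SU(2)$, Jeffrey [J] treated lens spaces, and Rozansky [Roz] treated all Seifert manifolds with orientable base. Turaev's formula for graph manifolds [Tu, Sect. X.9] covers orientable bases when the category is unimodal. The general result, for every modular category and every base, is due to Hansen [H, Theorem 4.1]. Of his three proofs, the first has this generality and the other two require an orientable base. Recent TQFT derivations of special cases appear in [A], [G] and [KY].

We reprove the general result. Like Hansen's first proof, ours starts from the definition of $\tau$. It is simpler in both of its parts.

*The link invariant.* In [H] two different surgery diagrams are quoted and evaluated separately. The non-orientable one requires twists along rationally labelled components, an isotopy of a torus link, a lemma on self-duality isomorphisms, and a count of framings. We work with the base surface itself and need no diagram of it. However a disk with bands lies in $S^3$, cutting the bands leaves a disk, and the boundary of a disk is an unknot. A non-orientable surface becomes orientable when its bands are given half twists, and a half twist is exactly the operator that defines the sign $\varepsilon_j$ in the formula.

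*The signature.* In [H] the linking matrix is diagonalized, with cases according to the positions and parities of runs of zeros in the continued fractions. We add one component at a time and apply Lemma 4.2. This lemma also proves the second general theorem of [H], the rational surgery formula, which is obtained there from the TQFT, its gluing anomalies and the projective action of $SL(2,\mathbb Z)$.

The theorems are Hansen's and the tools are known; our contribution is the shorter route. The link in Lemma 2.1 is built on the usual Kirby diagram of a disk bundle over a surface [GS]. Lemma 3.1(a) is the standard two-strand identity, see [Li] and [Tu, Exercise II.3.10.2]. It is also used in [H], where the idea of applying it to a cross-cap is credited to Turaev. Producing an Euler characteristic by cutting up a surface is familiar from the shadow formula [Tu], proved by skein theory for $SU(2)$ in [C], and from Snyder's proof of Mednykh's formula [Sn]. The signature rule (4) goes back to Jacobi, Sylvester and Gundelfinger, see [GR].

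Sect. 2 describes the surgery link, and Sect. 3 recalls the invariant and evaluates a circle around two strands. The formula for Seifert manifolds is proved in Sect. 4. Sect. 5, which is not needed for that proof, treats the rational surgery formula.

## 2 Seifert manifolds

**Seifert invariants.** Take a closed connected surface of genus $g$, called the base. Write $\epsilon=\mathrm o$ if it is orientable, and $\epsilon=\mathrm n$ if it is $\#^g\mathbb{RP}^2$ with $g\ge1$. Let $b\in\mathbb Z$, and let $(\alpha_i,\beta_i)$, $1\le i\le n$, be coprime pairs with $\alpha_i>0$. We allow $n=0$.

Remove $n+1$ open disks from the base. Let $E$ be the circle bundle over the rest with oriented total space, and fix a section. On the $i$-th boundary torus, $0\le i\le n$, let $q_i$ be the boundary of the section and $h_i$ a fiber. Direct them so that $(q_i,h_i)$ orients the torus as (meridian, longitude) orients the boundary of a knot exterior. Dehn filling along
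$$q_0+bh_0,\qquad \alpha_iq_i+\beta_ih_i\quad(1\le i\le n)$$
gives the Seifert manifold
$$M=(\epsilon;g\,|\,b;(\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n)),$$
see [JN] and [H, Sects. 2 and 6]. Its Euler number is $e=-b-\sum_i\beta_i/\alpha_i$. Normalized invariants are the case $0<\beta_i<\alpha_i$, and non-normalized invariants are the case $b=0$. We impose neither condition.

**A surgery presentation.** Let $\Sigma$ be the base minus one open disk. It is a disk with $k$ bands, where
$$k=2g\quad(\epsilon=\mathrm o),\qquad k=g\quad(\epsilon=\mathrm n).$$
For $\epsilon=\mathrm n$ we choose the bands by writing $\Sigma$ as a boundary connected sum of $g$ Möbius bands. The circle $\partial\Sigma$ then runs along the two edges of each band in opposite directions if $\epsilon=\mathrm o$, and in the same direction if $\epsilon=\mathrm n$.

Thicken $\Sigma$ to an interval bundle with orientable total space, and shrink the intervals over $\partial\Sigma$ to points. The result $H$ is a ball with one 1-handle for each band, and $\Sigma\cap\partial H=\partial\Sigma$. Embed $H$ in $S^3$ in the standard way, with unknotted and unlinked handles. Push the belt circles of the handles slightly out of $H$. This gives a small *ring* around each band. We always frame the boundary of an embedded surface by a collar in that surface.

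**Lemma 2.1.** *The manifold $M$ is obtained by surgery on the $k$ rings with coefficient $0$, on $\partial\Sigma$ with coefficient $-b$ relative to its collar framing, and on $n$ parallel meridians of $\partial\Sigma$ with coefficients $\alpha_i/\beta_i$.*

*Proof.* The exterior of $H$ is a boundary connected sum of $k$ solid tori, with the rings as cores and the belt circles as longitudes. Surgery on the rings turns it into a handlebody in which the belt circles form a complete system of meridians. So this surgery produces the double of $H$.

Now $H\setminus\partial\Sigma$ is an interval bundle over $\operatorname{int}\Sigma$. Hence the complement of $\partial\Sigma$ in the double is a circle bundle with section $\operatorname{int}\Sigma$, and the fibers near $\partial\Sigma$ are meridians of $\partial\Sigma$. Removing tubular neighborhoods of $\partial\Sigma$ and of $n$ such fibers leaves $E$. The meridian and longitude $(\mu,\lambda)$ are $(q_i,h_i)$ for the $i$-th fiber and $(h_0,-q_0)$ for $\partial\Sigma$. The filling curves are therefore $\alpha_i\mu+\beta_i\lambda$ and $b\mu-\lambda$. ∎

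## 3 Modular categories and the RT-invariant

**Standard facts.** Let $(\mathcal V,\{V_j\}_{j\in I})$ be a modular category in the sense of [Tu, Chap. II], over any commutative ground ring $K$. It has unit object $V_0=\mathbb I$, braiding $c$ and twist $\theta$. Write
$$V_{j^*}\cong V_j^*,\qquad\theta_{V_j}=v_j\,\mathrm{id},\qquad T=\operatorname{diag}(v_j),\qquad S_{i,j}=\operatorname{tr}(c_{V_j,V_i}c_{V_i,V_j}),$$
and $d_j=\dim V_j=S_{j,0}$. Fix $\mathcal D\in K$ with $\mathcal D^2=\sum_jd_j^2$, and put $\Delta=\sum_jv_j^{-1}d_j^2$. Let $F$ be the operator invariant of colored ribbon graphs. We use the following basic facts from [Tu, Chaps. I and II].

- The elements $d_j$, $v_j$, $\mathcal D$, $\Delta$ are invertible, and $d_{j^*}=d_j$. The matrix $S$ is symmetric, and $(S^2)_{i,j}=\mathcal D^2\delta_{i^*,j}$.
- On a strand of color $j$, a positive twist multiplies $F$ by $v_j$. A positively linking, $0$-framed meridian of color $i$ multiplies $F$ by $S_{i,j}/d_j$. Reversing a component and dualizing its color does not change $F$.
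- For every object $X$ there is a finite sum $\mathrm{id}_X=\sum_rf_rg_r$ with $g_r\colon X\to V_{i(r)}$ and $f_r\colon V_{i(r)}\to X$.
- For $V=V_j$, the modules $\operatorname{Hom}(\mathbb I,V\otimes V^*)$ and $\operatorname{Hom}(V\otimes V^*,\mathbb I)$ are freely generated by the cup $\cup$ and the cap $\cap$, and $\cap\circ\cup=d_j$. The module $\operatorname{Hom}(V\otimes V,\mathbb I)$ is free of rank one if $j=j^*$, and zero otherwise.

For $j=j^*$ and $V=V_j$, the Frobenius–Schur indicator $\varepsilon_j\in K$ is defined by
$$x\circ(\mathrm{id}_V\otimes\theta_V)\,c_{V,V}=\varepsilon_j\,x,\qquad x\in\operatorname{Hom}(V\otimes V,\mathbb I).\tag{1}$$
The operator $(\mathrm{id}\otimes\theta)c$ has square $\theta_{V\otimes V}$, so $\varepsilon_j^2=1$. We put $\varepsilon_j=0$ for $j\ne j^*$.

**The invariant.** Let $N$ be obtained by surgery on a framed link $L\subset S^3$ with $|L|$ components, and let $\sigma(L)$ be the signature of the linking matrix. For a colored ribbon graph $\Omega$ in the complement of $L$,
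$$\tau(N,\Omega)=(\Delta\mathcal D^{-1})^{\sigma(L)}\,\mathcal D^{-|L|-1}\sum_{j_1,\dots,j_{|L|}\in I}d_{j_1}\cdots d_{j_{|L|}}\,F\big(L(j_1,\dots,j_{|L|})\cup\Omega\big).\tag{2}$$
Here $L$ is oriented arbitrarily and its components carry the indicated colors. We call $d_j$ the *weight* of a component of color $j$, and write $\tau(N)=\tau(N,\emptyset)$.

**A ring around two strands.** Encircle a strand of color $X$ by a $0$-framed ring, and sum over the colors of the ring with their weights. Call the resulting operator $R_X\in\operatorname{End}(X)$.

**Lemma 3.1.** *Let $V=V_j$.*

(a) $R_{V\otimes V^*}=\mathcal D^2d_j^{-1}\,\cup\circ\cap$.

(b) $R_{V\otimes V}\circ(\mathrm{id}\otimes\theta)c=\varepsilon_jR_{V\otimes V}$. *If $j\neq j^*$, then $R_{V\otimes V}=0$.*

*Proof.* On $V_i$ the ring acts by $(S^2)_{0,i}/d_i=\mathcal D^2\delta_{i,0}$. Since the ring slides past coupons, $R_X$ is natural in $X$. Thus
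$$R_X=\sum_rf_rR_{V_{i(r)}}g_r=\mathcal D^2\sum_{r:\,i(r)=0}f_rg_r .$$
Every $g_r$ in the last sum is a morphism to $\mathbb I$. For $X=V\otimes V$ these vanish if $j\ne j^*$ and satisfy (1) if $j=j^*$, which gives (b). For $X=V\otimes V^*$ we get $R_X=t\,\cup\circ\cap$ for some $t\in K$. Naturality gives $R_X\circ\cup=\mathcal D^2\,\cup$, so $td_j=\mathcal D^2$. ∎

## 4 The RT-invariants of Seifert manifolds

**Notation.** For $\mathcal C=(a_1,\dots,a_m)\in\mathbb Z^m$, $m\ge1$, define
$$p_{-1}=0,\qquad p_0=1,\qquad p_l=a_lp_{l-1}-p_{l-2}.$$
Consecutive $p_l$ are coprime, and $p_l/p_{l-1}=a_l-1/(a_{l-1}-\cdots-1/a_1)$ in $\mathbb Q\cup\{\infty\}$. We call $\mathcal C$ an *expansion* of $p_m/p_{m-1}$. Zeros among the $a_l$ and $p_l$ are allowed. With $\operatorname{sign}(0)=0$, put
$$G^{\mathcal C}=T^{a_m}S\cdots T^{a_1}S,\qquad s(\mathcal C)=\sum_{l=1}^m\operatorname{sign}(p_lp_{l-1}).$$
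The pair $(p_l,p_{l-1})$ is denoted $(\alpha_l^{\mathcal C},\beta_l^{\mathcal C})$ in [H].

**Theorem 4.1** (Hansen). *Let $M=(\epsilon;g\,|\,b;(\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n))$, and let $\mathcal C_i$ be any expansion of $\alpha_i/\beta_i$, of length $m_i$. Then*
$$\tau(M)=(\Delta\mathcal D^{-1})^{\sigma_\epsilon}\,\mathcal D^{\,k-2-\sum_im_i}\sum_{j\in I}w_j\,v_j^{-b}\,d_j^{\,2-n-k}\prod_{i=1}^n(SG^{\mathcal C_i})_{j,0},$$
*where*
$$\begin{array}{llll}
k=2g,&w_j=1,&\sigma_{\mathrm o}=\operatorname{sign}(e)+\sum_is(\mathcal C_i)&\text{if }\epsilon=\mathrm o,\\[3pt]
k=g,&w_j=\varepsilon_j^{\,g}\,\delta_{j,j^*},&\sigma_{\mathrm n}=\sum_is(\mathcal C_i)&\text{if }\epsilon=\mathrm n.
\end{array}$$

**Preliminaries.** We deal in turn with chains, signatures and bands.

**1)** Let a framed knot $Z$ have surgery coefficient with expansion $\mathcal C$, relative to its framing. The slam-dunk move [GS, Sect. 5.3] says that an integer coefficient $a$ on a knot, together with a coefficient $r\in\mathbb Q\cup\{\infty\}$ on its meridian, is equivalent to the coefficient $a-1/r$ on the knot. So we may replace $Z$ by a *chain*. This consists of $Z$ with $a_m$ extra twists, followed by unknots with framings $a_{m-1},\dots,a_1$, each a positively linking meridian of the preceding component. In the sum (2),

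$$\text{the chain can be replaced by }Z\text{ alone, with weight }G^{\mathcal C}_{j,0}\text{ for the color }j.\tag{3}$$

Indeed, for $m=1$ the weight is $d_jv_j^{a_1}=(T^{a_1}S)_{j,0}$. For $m>1$, induction replaces the unknots by one $0$-framed meridian of $Z$, and the weight becomes
$$d_jv_j^{a_m}\sum_i\frac{S_{j,i}}{d_j}\,G^{(a_1,\dots,a_{m-1})}_{i,0}=G^{\mathcal C}_{j,0}.$$

**2)** Adding a component to a link changes the signature as follows.

**Lemma 4.2.** *Let $A'=\begin{pmatrix}A&x\\x^t&a\end{pmatrix}$ be a real symmetric matrix, with $a\in\mathbb R$.*

(i) *If $x=Ay$, then $\sigma(A')=\sigma(A)+\operatorname{sign}(a-x^ty)$ and $\det A'=(a-x^ty)\det A$.*

(ii) *If $x\notin\operatorname{im}A$, then $\sigma(A')=\sigma(A)$.*

*Proof.* Let $u$ be the last basis vector. In case (i), replacing $u$ by $u-y$ turns $A'$ into $A\oplus(a-x^ty)$. In case (ii), choose $z\in\ker A$ with $x^tz\ne0$. Then $z$ and $u$ span a hyperbolic plane, of signature $0$. Its orthogonal complement is isometric to $z^\perp/\mathbb Rz$. This is the form $A$ modulo a vector in its kernel, so it has signature $\sigma(A)$. ∎

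Let $A_l$ be the tridiagonal matrix with diagonal $a_1,\dots,a_l$ and with ones next to the diagonal. Expansion along the last row gives $\det A_l=p_l$. If $p_l\neq0$, the last diagonal entry of $A_l^{-1}$ is $p_{l-1}/p_l$ by Cramer's rule.

Apply Lemma 4.2 to $A=A_{l-1}$ and $A'=A_l$. If $p_{l-1}\ne0$, case (i) holds and the signature changes by $\operatorname{sign}(p_l/p_{l-1})$. If $p_{l-1}=0$, then $p_l=\pm1$. The determinant formula then excludes case (i), so the signature does not change. Hence
$$\sigma(A_m)=s(\mathcal C).\tag{4}$$

**3)** Take a disk with bands in $S^3$, with a $0$-framed ring around each band. Color all of its boundary by $j$, apply $F$, and sum over the colors of the rings with their weights. We call the result the *value* of the surface.

**Lemma 4.3.** *The surface $\Sigma$ of Sect. 2 has value $w_j\,\mathcal D^{2k}d_j^{\,1-k}$.*

*Proof.* First consider any oriented disk with $k$ bands in $S^3$. Give its boundary, which may be disconnected, the induced orientation. By Lemma 3.1(a) we may delete a ring and cut its band, at the cost of a factor $\mathcal D^2/d_j$. After $k$ cuts the surface is a disk. Its boundary is a $0$-framed unknot and contributes $d_j$. So the value is $\mathcal D^{2k}d_j^{1-k}$. This settles the case $\epsilon=\mathrm o$.

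Let $\epsilon=\mathrm n$. The two strands through each ring now have the same direction. If $j\ne j^*$, the value is $0$ by Lemma 3.1(b).

If $j=j^*$, cut each band next to its ring and reglue it with a right-handed half twist. This inserts a positive crossing of the two edges, and half a twist in the framing of each. That is, it inserts the operator $v_jc=(\mathrm{id}\otimes\theta)c$. (In detail, the collar framings of the two edges point towards each other. Make them parallel by rotating the framing at both right-hand ends of the inserted tangle through the same half turn. The two strands then carry $\frac12+\frac12$ and $\frac12-\frac12$ twists.)

By Lemma 3.1(b) the value has been multiplied by $\varepsilon_j^g$. The new surface is orientable, because each band was orientation reversing before the change. As $j=j^*$, we may redirect its boundary components freely, so its value is $\mathcal D^{2k}d_j^{1-k}$ by the first paragraph. Since $\varepsilon_j^2=1$, the lemma follows. ∎

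*Proof of Theorem 4.1.* Let $L$ be the link of Lemma 2.1, with the $i$-th meridian linking $\partial\Sigma$ positively and replaced by the chain for $\mathcal C_i$. Then $|L|=k+1+\sum_im_i$.

Fix the color $j$ of $\partial\Sigma$. Its weight and its $-b$ twists give the factor $d_jv_j^{-b}$. By (3), the $i$-th chain gives the factor $(SG^{\mathcal C_i})_{j,0}/d_j$. What remains is the value of $\Sigma$. By Lemma 4.3, the sum in (2) is therefore
$$\mathcal D^{2k}\sum_{j\in I}w_j\,v_j^{-b}\,d_j^{\,2-n-k}\prod_{i=1}^n(SG^{\mathcal C_i})_{j,0}.$$
As $2k-|L|-1=k-2-\sum_im_i$, it remains to show that $\sigma(L)=\sigma_\epsilon$.

The linking matrix $A$ of $L\setminus\partial\Sigma$ is the direct sum of a zero block for the rings and the $n$ chain matrices. The chain matrices are invertible, since their determinants are $\pm\alpha_i$. By (4), $\sigma(A)=\sum_is(\mathcal C_i)$. Now add $\partial\Sigma$, with linking vector $x$ and framing number $a$, and apply Lemma 4.2.

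If $\epsilon=\mathrm n$, then $\partial\Sigma$ has linking number $\pm2$ with each ring. So $x\notin\operatorname{im}A$, and the signature does not change.

If $\epsilon=\mathrm o$, these linking numbers vanish, so $x=Ay$ for some $y$. On each chain $x$ is the last basis vector, and hence $x^ty=\sum_i\beta_i/\alpha_i$. Since $\Sigma$ is a Seifert surface, its collar framing is the $0$-framing and $a=-b$. The signature changes by $\operatorname{sign}(a-x^ty)=\operatorname{sign}(e)$. ∎

## 5 The rational surgery formula

Let $L=L_1\cup\dots\cup L_n$ be an oriented framed link in a closed connected oriented 3-manifold $N=N_0$, and let $\Omega\subset N\setminus L$ be a colored ribbon graph. Give $L_i$ a coefficient $\alpha_i/\beta_i\in\mathbb Q\cup\{\infty\}$, with an expansion $\mathcal C_i$ of length $m_i$. Let $N_i$ be the result of surgery on $L_1,\dots,L_i$.

Let $\mu_i$ and $\lambda_i$ be the meridian and framing longitude of $L_i$, with intersection pairing $\omega(\mu_i,\lambda_i)=1$. In the plane that they span over $\mathbb R$, consider the lines
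$$\ell_1=\mathbb R\mu_i,\qquad\ell_2=\mathbb R(\alpha_i\mu_i+\beta_i\lambda_i),$$
and the line $\ell_3$ of classes that vanish in $H_1(N_{i-1}\setminus L_i;\mathbb R)$. Their *Maslov index* $\eta_i$ is the signature of the quadratic form $u\mapsto\omega(u_2,u)$ on $(\ell_1+\ell_2)\cap\ell_3$, where $u=u_1+u_2$ with $u_r\in\ell_r$.

If $\beta_i=0$ or $\ell_3=\ell_1$, we can take $u_2=0$, so $\eta_i=0$. Otherwise $\ell_3$ is spanned by some $u=\lambda_i-t\mu_i$. Then $u_2=\lambda_i+(\alpha_i/\beta_i)\mu_i$, and
$$\eta_i=\operatorname{sign}(t+\alpha_i/\beta_i).\tag{5}$$

Finally, let $c_i=s(\mathcal C_i)-\operatorname{sign}(\alpha_i\beta_i)$, the sum $s(\mathcal C_i)$ without its last term. In [H] this integer is rewritten in terms of the Rademacher function by means of [J, (2.20)].

**Theorem 5.1** ([H, Theorem 5.3]).
$$\tau(N_n,\Omega)=(\Delta\mathcal D^{-1})^{\sum_i(\eta_i+c_i)}\,\mathcal D^{-\sum_im_i}\sum_{j_1,\dots,j_n\in I}\tau\big(N,L(j_1,\dots,j_n)\cup\Omega\big)\prod_{i=1}^nG^{\mathcal C_i}_{j_i,0}.$$

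*Proof.* It suffices to treat $n=1$. The general case follows by applying this to $L_n,\dots,L_1$ in turn, adding each colored component to $\Omega$. We drop the index $i$.

Present $N$ by surgery on a framed link $P\subset S^3$ with linking matrix $B$, and isotope $L\cup\Omega$ into $S^3\setminus P$. There $L$ has a framing number $f$ and a vector $x$ of linking numbers with $P$. The manifold $N_1$ is presented by the union $P'$ of $P$ with the chain on $L$. By (2) and (3), the asserted formula holds with the exponent $\sigma(P')-\sigma(P)$ in place of $\eta+c$.

The link $P'\setminus L$ has linking matrix $B\oplus A_{m-1}$, whose signature is $\sigma(P)+c$ by (4). So we must show that adding $L$, with framing number $f+a_m$, changes the signature by $\eta$.

In the basis of meridians, $H_1(N\setminus L;\mathbb R)$ is the quotient of $\mathbb R^{|P|}\oplus\mathbb R\mu$ by the vectors $(Bz,x^tz)$, $z\in\mathbb R^{|P|}$. The longitude $\lambda$ is the class of $(x,f)$. There are three possibilities.

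- If $\beta=0$, then $p_{m-1}=0$. As in the proof of (4), the vector linking $L$ with the rest of its chain is not in $\operatorname{im}A_{m-1}$. By Lemma 4.2(ii) the change is $0=\eta$.
- If $x\notin\operatorname{im}B$, the change is again $0$. A vector $z\in\ker B$ with $x^tz\ne0$ shows that $\mu\in\ell_3$, so $\eta=0$.
- If $\beta\ne0$ and $x=By$, then $\lambda-t\mu\in\ell_3$ for $t=f-x^ty$. By Lemma 4.2(i) and (5), the change is
$$\operatorname{sign}\Big(f+a_m-x^ty-\frac{p_{m-2}}{p_{m-1}}\Big)=\operatorname{sign}\Big(t+\frac\alpha\beta\Big)=\eta .$$

This proves the theorem. ∎
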